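\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{definition}{Definition}
\newtheorem{cor}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\A}{\mathbf{A}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\w}{\mathbf{w}}
\newcommand{\vv}{\mathbf{v}}

\begin{document}

\title{Sparse Recovery of Positive Signals with\\
$(2+\delta)k$ Measurements and Order-Optimal Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study how few linear measurements are needed to recover every non-negative
$k$-sparse vector of length $n$ by linear programming, when each coordinate may
take part in only $d$ measurements. Dense Vandermonde matrices need $2k+1$ rows.
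The known sparse constructions, including the perturbed expanders of
Khajehnejad, Dimakis, Xu and Hassibi, need a number of rows of order
$k\log(n/k)$.

We remove this logarithmic factor. For every fixed $\delta>0$ we construct
non-negative matrices with $(2+\delta)k$ rows and $O(\log(n/k))$ nonzero entries
per column that recover all such vectors. More generally, whenever
$(2+\delta)k\le m\le n$, the least possible column degree with $m$ rows is
$\Theta(\min\{k,\log(n/k)/\log(m/k)\})$, with constants depending only on
$\delta$. At every fixed ratio $m/n<1$, the best strong threshold $k/m$ for
degree $d$ therefore tends to the ideal value $1/2$ as $d$ grows, and we find
the rate of convergence up to a factor $\log d$. When $k$ is proportional to
$n$, recovery is robust to noise and to approximate sparsity, with constants
independent of $n$.
\end{abstract}

\section{Introduction}

We consider the recovery of a non-negative vector $\x\in\mathbb{R}^n$ with at
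most $k$ nonzero entries from $m<n$ measurements $\y=\A\x$. One matrix $\A$ has
to serve all such vectors, and the decoder is a linear program. Two costs are of
interest. One is the number of rows $m$. The other is the \emph{column degree}
$d$, the largest number of nonzero entries in a column, which governs the work
of taking and updating the measurements.

If the degree is ignored, the answer is classical. Donoho and Tanner
\cite{DT05} identified successful recovery with the neighborliness of a
polytope. Cyclic polytopes, or equivalently Vandermonde matrices, then show that
$2k+1$ rows make $\x$ the only non-negative solution. Zarucha and Jung
\cite{ZJ} proved that these dense matrices also tolerate noise, with a constant
that depends on the matrix. Non-negativity is essential here, since $\ell_1$
recovery of signed vectors requires $m=\Omega(k\log(n/m))$ \cite{LN}. The
structure of the matrix matters as well: for Gaussian matrices, the strong
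threshold $k/m$ for non-negative signals is asymptotic to $1/(2e\log(1/\beta))$
as $\beta=m/n\to0$ \cite{DT09}.

For sparse matrices, Berinde et al.\ \cite{BGIKS} obtained $m=O(k\log(n/k))$ and
$d=O(\log(n/k))$ from lossless expanders. Khajehnejad, Dimakis, Xu and Hassibi
\cite{KDXH}, whose paper is the closest to this one, showed that far less
expansion is enough for non-negative signals. They ask only that every set of
$r\le r_0$ columns meets at least $r$ rows. After a perturbation of the nonzero
entries, this \emph{minimal expansion} gives recovery up to sparsity about
$r_0/d$. They also showed that minimal expansion up to size $k$ is necessary for
recovery up to sparsity $k$. The two conditions differ by a factor $d$, and this
factor is costly. Their existence theorem allows $r_0=\mu n$, with $\mu<\beta$,
when
\[
d>\frac{H(\mu)+\beta H(\mu/\beta)}{\mu\log(\beta/\mu)},
\]
where $H$ is the entropy function. Since $H(\mu)\ge\mu\log(1/\beta)$, the
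threshold obtained in this way obeys
\begin{equation}\label{eq:old}
\frac km=\frac{\mu}{\beta d}\le
\min\Big\{\frac1d,\ \frac1{e\log(1/\beta)}\Big\}.
\end{equation}

Later work on non-negative signals has supplied message-passing decoders
\cite{CSW}, uniqueness thresholds for binary matrices \cite{WXT}, and robust
guarantees for Bernoulli matrices \cite{KJ,Abd}. Sparse-graph schemes with
$O(k)$ measurements are also known \cite{SHOFA,LYPPR}, but they succeed with
high probability for each fixed signal, and not for all signals at once. To our
knowledge, no earlier construction of degree $O(\log(n/k))$ recovers all
non-negative $k$-sparse vectors by linear programming from $o(k\log(n/k))$
measurements.

\medskip
\noindent\textbf{Contributions.}
Our main result, Theorem~\ref{thm:main}, shows that the two costs can be made
nearly minimal together. For $0<\delta\le1$ it gives non-negative matrices with
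\[
m=(2+\delta)k,\qquad
d=O\Big(\frac1\delta\,\log\frac2\delta\,\log\frac nk\Big),
\]
and for $3k\le m\le n$ it gives $d=O(\log(n/k)/\log(m/k))$. For $n\ge4k$, the
lower bound of Theorem~\ref{thm:lower} matches the first bound up to a factor
$O(\log(2/\delta))$ and the second up to a constant, except where the
Vandermonde degree $2k+1$ is already smaller. In the proportional regime,
Corollary~\ref{cor:threshold} replaces (\ref{eq:old}) by
\[
\frac km\ \ge\ \frac12-O\Big(\frac{\log(2/\beta)\,\log d}{d}\Big).
\]
No matrix can exceed $1/2$. Theorem~\ref{thm:robust} adds robustness to noise.

We design the graph together with its weights. The coordinates are grouped into
a forest of nested intervals, and each interval is joined to a few rows. The
weights have widely separated magnitudes, so a row of $\A\w$ can vanish only if
its largest terms cancel. They also force the intervals that supply the largest
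terms to form a rooted subforest. There are few rooted subforests, and so all of
them can expand into $O(k)$ rows. Almost every cancellation is then charged to a
different sign change of $\w$.

Several ingredients are borrowed. The null space criterion and the plan of
weighting an expanding graph come from \cite{KDXH}. The scarcity of rooted
subtrees is the basis of model-based compressed sensing \cite{BCDH}, and Indyk
and Razenshteyn \cite{IR} studied expanders for that model. In those papers the
signal is assumed to be tree-sparse, whereas here its support is arbitrary.
Arguing from the largest terms is the method of tropical geometry, where it is
known that generic ties form a forest \cite{DS} and where Vandermonde exponents
give tropical cyclic polytopes \cite{BY}. Breaking ties by small random integers
is the idea of the isolation lemma \cite{MVV}.

\section{Problem Formulation}

We write $[n]=\{1,\dots,n\}$. Logarithms are natural unless a base is shown. A
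vector is $k$-sparse if it has at most $k$ nonzero entries.

\begin{definition}
A real matrix $\A$ is \emph{$k$-recovering} if, for every non-negative
$k$-sparse $\x_0$,
\[
\{\x:\ \A\x=\A\x_0,\ \x\ge0\}=\{\x_0\}.
\]
\end{definition}

For such a matrix, $\x_0$ is in particular the unique solution of
\begin{equation}\label{eq:LP}
\min\ \|\x\|_1\quad\text{subject to}\quad\A\x=\A\x_0,\ \ \x\ge0.
\end{equation}
If $\A$ has a constant positive column sum, the objective is constant on the
feasible set. Uniform success of (\ref{eq:LP}) is then equivalent to being
$k$-recovering, as was observed in \cite{KDXH}. Our goal is to find the least
column degree of a $k$-recovering $m\times n$ matrix.

\section{Null Space Characterization and Forest Expansion}

We start from the criterion of \cite{KDXH} and include its short proof.

\begin{lem}\label{lem:null}
A matrix is $k$-recovering if and only if each nonzero vector in its null space
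has more than $k$ negative entries.
\end{lem}

\begin{proof}
If $\x\ne\x_0$ is a second non-negative solution, then $\x-\x_0$ is a nonzero
null vector whose negative entries lie in the support of $\x_0$. Conversely, if
a nonzero null vector has at most $k$ negative entries, take $\x_0$ and $\x$ to
be its negative and positive parts.
\end{proof}

The property is therefore preserved when we delete columns, add rows, or
multiply columns by positive numbers.

The lemma also explains the dense benchmark. Let $\w$ be a null vector of the
Vandermonde matrix $(j^i)_{0\le i\le2k,\,j\in[n]}$, with negative support $S$ of
size at most $k$. Testing against $\prod_{j\in S}(X-j)^2$ shows that $\w$ is
supported on $S$. These columns are independent, so $\w=0$. Thus degree $2k+1$
is always achievable when $m>2k$.

\subsection{Rooted Sets and Their Expansion}

Fix integers $q,\ell\ge1$, $B\ge2$ and $h\ge0$, and put $b=\ell B^h$ and $N=qb$.
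For $g=0,\dots,h$, divide $[N]$ into consecutive intervals of length $\ell B^g$.
These intervals are the \emph{nodes} of height $g$, and $g(u)$ denotes the
height of a node $u$. Under inclusion, the nodes form $q$ complete $B$-ary
trees. The roots have length $b$ and the leaves have length $\ell$.

A set $T$ of nodes is \emph{rooted} if it contains the parent of each of its
non-root members. For such a set, let $T^+$ consist of all $q$ roots and all
children of members of $T$. Then $T\subseteq T^+$ and $|T^+|\le q+B|T|$.

Let $G$ be a simple bipartite graph with the nodes on the left and the rows of
the measurement matrix on the right. Suppose that each node has between $1$ and
$t$ neighbors, and each row has at most $D$. We write $u\sim i$ for adjacency
and $\Gamma(T)$ for the set of neighbors of $T$. For rooted $T$, put
\[
T^*=\{u\in T^+:\ u\text{ has a neighbor in }\Gamma(T)\}\ \supseteq\ T.
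\]

\begin{definition}
The graph $G$ is a \emph{$k$-forest expander} if
\begin{enumerate}
\item[(F1)] $|\Gamma(T)|\ge7\ell|T|$ for every rooted $T$ with $|T|\le q$;
\item[(F2)] $|\Gamma(T)|\ge2k+5|T^*|$ for every rooted $T$ with $|T|=q$.
\end{enumerate}
\end{definition}

\subsection{Weighted Forest Expanders}

Each edge of $G$ receives an \emph{offset} and a \emph{slope}. Offsets limit
cancellation between different nodes, and slopes limit cancellation inside one
node. The offsets come from the next lemma, which is proved in
Appendix~\ref{app:offsets}.

\begin{lem}\label{lem:offsets}
Let $Q=72(tD)^4$. The edges $u\sim i$ can be given offsets
$c_{ui}\in\{0,\dots,Q-1\}$ with the following property. For every set $U$ of
nodes and every $f:U\to\mathbb{Z}$, at most $2|U|$ rows $i$ have two distinct
neighbors $u,u'\in U$ with
\[
\big|(f(u)+c_{ui})-(f(u')+c_{u'i})\big|\le1.
\]
\end{lem}

Give the edges at a node of height $g$ distinct slopes
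$\sigma_{ui}\in\{tg+1,\dots,tg+t\}$. Let $p(j)=(j-1)\bmod b$ be the position of
coordinate $j$ within its root. Set
\[
d=t(h+1),\qquad M=db,\qquad L=Q(h+1),\qquad\lambda=(2Db)^2.
\]
The measurement matrix is defined by
\begin{equation}\label{eq:matrix}
A_{ij}=\sum_{u:\ j\in u,\ u\sim i}\lambda^{\phi_i(u,j)},\qquad
\phi_i(u,j)=\sigma_{ui}\,p(j)+M\big(c_{ui}+Q\,g(u)\big).
\end{equation}
Each coordinate lies in $h+1$ nodes, so each column has between $1$ and $d$
nonzero entries. The entries are non-negative integers, and
\begin{equation}\label{eq:range}
0\le\sigma_{ui}\,p(j)\le M-1,\qquad0\le\phi_i(u,j)\le ML-1.
\end{equation}

\subsection{Null Space of the Weighted Matrix}

Fix $\w\in\mathbb{R}^N$ and put $\omega_j=\log_\lambda|w_j|$, with
$\omega_j=-\infty$ when $w_j=0$. Define the \emph{level} $\eta_u$ of a node, and
for real $\theta$ the set $T_\theta$, by
\[
\eta_u=Q\,g(u)+\frac1M\max_{j\in u}\omega_j,\qquad
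T_\theta=\{u:\ \eta_u\ge\theta\}.
\]
The parent of a node $u$ has level at least $\eta_u+Q$. The following lemma is
the main step of the argument.

\begin{lem}\label{lem:count}
Suppose that $\w$ has at most $k$ negative entries, and let
$\{u:\eta_u>\theta\}\subseteq T\subseteq T_\theta$. Then $T$ is rooted, and the
number of rows $i\in\Gamma(T)$ with $|(\A\w)_i|<\frac12\lambda^{M\theta}$ is at
most
\[
\min\big\{\,2k+4|T^*|,\ \ 3\ell\,|T_{\theta-L}|\,\big\}.
\]
\end{lem}

\begin{proof}
The parent of a member of $T$ has level greater than $\theta$, so $T$ is rooted.

\emph{Leading terms.} Fix $i\in\Gamma(T)$. The number $(\A\w)_i$ is a sum of at
most $Db$ terms $\lambda^{\phi_i(u,j)}w_j$, indexed by the pairs $(u,j)$ with
$u\sim i$ and $j\in u$. Call $\phi_i(u,j)+\omega_j$ the exponent of the term,
and let $\pi_i$ be the largest exponent in the row. By (\ref{eq:range}), for
each $u\sim i$,
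\begin{equation}\label{eq:node}
M(\eta_u+c_{ui})\ \le\ \max_{j\in u}\big(\phi_i(u,j)+\omega_j\big)
\ \le\ M(\eta_u+c_{ui})+M-1.
\end{equation}
As $i$ has a neighbor in $T$, this gives $\pi_i\ge M\theta$.

A term is \emph{leading} if its exponent exceeds $\pi_i-\frac12$. The row is
\emph{balanced} if it has leading terms of both signs. The non-leading terms
have total magnitude at most $Db\,\lambda^{\pi_i-1/2}=\frac12\lambda^{\pi_i}$.
Hence a row that is not balanced satisfies
$|(\A\w)_i|\ge\frac12\lambda^{\pi_i}\ge\frac12\lambda^{M\theta}$. It remains to
count the balanced rows of $\Gamma(T)$.

\emph{Location of the leading terms.} Let $U$ be the set of nodes that supply a
leading term to some row of $\Gamma(T)$. If $(u,j)$ is leading in such a row
$i$, then (\ref{eq:node}) gives
\begin{equation}\label{eq:window}
\frac{\pi_i}M-1<\eta_u+c_{ui}\le\frac{\pi_i}M.
\end{equation}
Since $c_{ui}\le Q-1$, we get $\eta_u>\theta-Q$. So either $u$ is a root, or its
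parent has level greater than $\theta$ and belongs to $T$. Consequently
\begin{equation}\label{eq:U}
U\subseteq T^*\cap T_{\theta-L}.
\end{equation}
Moreover $\omega_j>M\theta-\frac12-(ML-1)>M(\theta-L)$, so the leaf containing
$j$ also lies in $T_{\theta-L}$.

\emph{Rows with leading terms from two nodes.} If $u\ne u'$ both supply leading
terms to row $i$, then $\eta_u+c_{ui}$ and $\eta_{u'}+c_{u'i}$ differ by less
than $1$, by (\ref{eq:window}). Their integer parts differ by at most $1$.
Lemma~\ref{lem:offsets}, applied to $f(u)=\lfloor\eta_u\rfloor$, shows that
there are at most $2|U|$ such rows.

\emph{Rows with leading terms from one node.} Let $R$ be the set of the
remaining balanced rows. For each $i\in R$ there are a node $u_i\in U$ and
coordinates $j_i<j_i'$ in $u_i$ such that $(u_i,j_i)$ and $(u_i,j_i')$ are both
leading and $w_{j_i}w_{j_i'}<0$.

Cut $[N]$ immediately before and after each node of $U$, and immediately before
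and after each negative coordinate of $\w$. This makes at most $2|U|+2k$ cuts.
Call the resulting intervals \emph{cells}. A cell that meets a node of $U$ is
contained in it. No cell contains entries of both signs, so $j_i'$ lies to the
right of the cell of $j_i$.

We claim that the coordinates $j_i$, $i\in R$, lie in distinct cells. Suppose
that $j_i$ and $j_r$ lie in one cell $I$, where $i\ne r$. The nodes $u_i$ and
$u_r$ both contain $I$, so one contains the other. The slopes
$\sigma=\sigma_{u_ii}$ and $\sigma'=\sigma_{u_rr}$ are different, because they
belong either to different edges of one node or to nodes of different heights.
Say $\sigma<\sigma'$. Slopes increase with height, so $u_i\subseteq u_r$.

Put $x=j_r$ and $y=j_i'$. Then $x\in I\subseteq u_i$, while $y\in u_i$ lies to
the right of $I$. Thus $x<y$, and both coordinates belong to both nodes. The
term $(u_i,y)$ is leading in row $i$, and $(u_r,x)$ is leading in row $r$.
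Comparing them with $(u_i,x)$ and $(u_r,y)$ respectively gives
\[
\sigma p(y)+\omega_y>\sigma p(x)+\omega_x-\tfrac12,\qquad
\sigma'p(x)+\omega_x>\sigma'p(y)+\omega_y-\tfrac12.
\]
Adding these, we obtain $(\sigma'-\sigma)(p(y)-p(x))<1$. This is impossible,
since both factors are positive integers. The claim follows.

No $j_i$ lies in the last cell, so $|R|\le2|U|+2k$. The $j_i$ are also distinct
coordinates in leaves belonging to $T_{\theta-L}$, so
$|R|\le\ell|T_{\theta-L}|$. There are at most $2|U|+|R|$ balanced rows in all,
and (\ref{eq:U}) now gives both bounds.
\end{proof}

\begin{thm}\label{thm:recover}
If $G$ is a $k$-forest expander, then the matrix (\ref{eq:matrix}) is
$k$-recovering.
\end{thm}

\begin{proof}
Let $\w\ne0$ have at most $k$ negative entries. By Lemma~\ref{lem:null}, it is
enough to show that $\A\w\ne0$.

Suppose first that at least $q$ nodes have finite level. Let $T$ consist of $q$
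nodes of highest level, with ties broken arbitrarily, and let $\theta$ be the
lowest level in $T$. By Lemma~\ref{lem:count} and (F2), at least $|T^*|\ge q$
entries of $\A\w$ are nonzero.

Otherwise let $T$ be the nonempty set of all nodes of finite level, and again
let $\theta$ be the lowest level in $T$. Then $T_{\theta-L}=T$. By
Lemma~\ref{lem:count} and (F1), at least $4\ell|T|$ entries of $\A\w$ are
nonzero.
\end{proof}

\subsection{Necessity of the Degree}

Before constructing forest expanders, we record the degree to aim for. The
argument combines the necessity of expansion \cite{KDXH} with the averaging that
is standard for dispersers (see \cite{RT}).

\begin{thm}\label{thm:lower}
Let $\A$ be a real $k$-recovering $m\times n$ matrix of column degree $d$, where
$k\ge1$ and $n>2k$. Then $m=(2+\delta)k$ for some $\delta>0$, and
\[
d\ \ge\ \min\Big\{k+1,\ \frac{\log(n/(2k))}{\log(1+\delta)}\Big\}.
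\]
\end{thm}

\begin{proof}
Lemma~\ref{lem:null}, applied to $\w$ and $-\w$, shows that a nonzero null
vector has at least $2k+2$ nonzero entries. Any $2k+1$ columns are therefore
independent. Hence $m>2k$, and no set of $2k$ rows contains the supports of more
than $2k$ columns.

Suppose that $d\le k$. A uniformly random set of $2k$ rows contains the support
of a given column with probability at least
\[
\prod_{i=0}^{d-1}\frac{2k-i}{m-i}\ \ge\ \Big(\frac k{m-k}\Big)^d
=(1+\delta)^{-d}.
\]
Taking expectations gives $n(1+\delta)^{-d}\le2k$.
\end{proof}

\section{Existence of Sparse Matrices with Nearly $2k$ Rows}

We need two families of graphs, one for $m$ close to $2k$ and one for large
$m/k$. Both come from a first moment calculation, which is carried out in
Appendix~\ref{app:exist}. In each family, neither $t$ nor the number of rows
depends on the height of the forest.

\begin{thm}\label{thm:exist}
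Let $k\ge1$ and $h\ge0$. A $k$-forest expander with $D=2tB^h$ and at most
$(\nu+1)q$ rows exists in each of the following cases:
\begin{enumerate}
\item[(a)] $B=2$, \ $1\le q\le k/17$, \ $\nu=2k/q+16$, \
$\ell=\lfloor\nu/40\rfloor$, \ $t=\lceil\nu\log(100\nu)\rceil$;
\item[(b)] $B\ge2$, \ $q=k$, \ $\nu=2^{15}B^3$, \ $\ell=1$, \ $t=14$.
\end{enumerate}
\end{thm}

Together with Theorem~\ref{thm:recover}, this yields the main result.

\begin{thm}\label{thm:main}
There is an absolute constant $C$ with the following property. Let $k\ge1$ and
$2k<m\le n$ be integers, and write $m=(2+\delta)k$. Then there is a
$k$-recovering $m\times n$ matrix with non-negative entries, unit column sums,
and column degree at most
\begin{equation}\label{eq:main}
\min\Big\{2k+1,\ \ C\log\Big(2+\frac1\delta\Big)\,
\frac{\log(n/k)}{\log(1+\delta)}\Big\}.
\end{equation}
Its entries are rational numbers of bit length polynomial in $n$.
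\end{thm}

\begin{proof}
The Vandermonde matrix gives the bound $2k+1$. For the other bound we use
(\ref{eq:matrix}), with a $k$-forest expander that has at most $m$ rows and
$N\ge n$. In either situation we then delete surplus columns, add zero rows, and
normalize the column sums. It remains to choose the parameters and to bound
$d=t(h+1)$.

\emph{Case 1: $\delta\le1$.} If $\delta k<17$, then $2k+1\le35/\delta$ and the
Vandermonde matrix suffices. Otherwise apply Theorem~\ref{thm:exist}(a) with
$q=\lfloor\delta k/17\rfloor\ge\delta k/34$. There are at most $2k+17q\le m$
rows. We have $50\le\nu\le84/\delta$, and so
$t=O(\delta^{-1}\log(2+1/\delta))$. Also $q\ell\ge q\nu/80\ge k/40$, so the
choice $h=\lceil\log_2(40n/k)\rceil$ gives $N\ge n$. The bound follows because
$n/k\ge2$ and $\log(1+\delta)\le\delta$.

\emph{Case 2: $3k<m<2^{19}k$.} Use the matrix of Case 1 with $3k$ rows.

\emph{Case 3: $m\ge2^{19}k$.} Apply Theorem~\ref{thm:exist}(b) with
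\[
B=\big\lfloor(2^{-16}m/k)^{1/3}\big\rfloor\ge2,\qquad
h=\lceil\log_B(n/k)\rceil.
\]
There are at most $2^{16}B^3k\le m$ rows, and $N\ge n$. Moreover
$1+\delta<2^{16}(B+1)^3\le B^{22}$ and $1+\delta\le n/k$. Hence
\[
d=14(h+1)\le336\,\frac{\log(n/k)}{\log(1+\delta)}.
\]

In every case $b$, $t$, $h$ and $D$ are bounded by a fixed polynomial in $n$,
and hence so are $M$, $L$ and $\lambda$. Before normalization the entries are
integers of size at most $(h+1)\lambda^{ML}$, or $n^{2k}$ for the Vandermonde
matrix. This proves the statement about bit length.
\end{proof}

For $n\ge4k$ we have $\log(n/k)\le2\log(n/(2k))$, so (\ref{eq:main}) is within a
factor $O(\log(2+1/\delta))$ of Theorem~\ref{thm:lower}. For $n<4k$ it is
bounded in terms of $\delta$ alone. Thus, when $\delta$ is bounded away from
zero, the least column degree of a $k$-recovering matrix is
\[
\Theta\Big(\min\Big\{k,\ \frac{\log(n/k)}{\log(m/k)}\Big\}\Big).
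\]
The lower bound used only the minimal expansion of sets of $2k+1$ columns. So in
this range, recovery by linear programming needs only a constant factor more
degree than minimal expansion itself.

\subsection{Strong Bound}

For $0<\beta<1$, let $\rho_d(\beta)$ be the supremum of the numbers $\rho\ge0$
with the following property: for all large $n$, some
$\lfloor\beta n\rfloor\times n$ matrix of column degree at most $d$ is
$\lfloor\rho\beta n\rfloor$-recovering.

\begin{cor}\label{cor:threshold}
There is an absolute constant $C'$ such that, for all $d\ge2$ and $0<\beta<1$,
\[
\frac12-C'\,\frac{\log(2/\beta)\,\log d}{d}\ \le\ \rho_d(\beta)\ \le\
\frac1{2+\log(1/\beta)/d}.
\]
\end{cor}

\begin{proof}
For $k\ge d$, Theorem~\ref{thm:lower} gives
$d\ge\log(n/(2k))/\delta\ge\log(1/\beta)/\delta$, where $\delta=m/k-2$. This is
the upper bound.

For the lower bound, put $C'=\max\{3,8C\}$ and
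$\delta=C'\log(2/\beta)(\log d)/d\ge1/d$. There is nothing to prove unless
$\delta\le1$. Take $m=\lfloor\beta n\rfloor$ and $k=\lfloor m/(2+\delta)\rfloor$,
so that $n/k\le4/\beta$ for large $n$. For fixed $n$ and $k$ the bound
(\ref{eq:main}) is non-increasing in $\delta$, so the degree is at most
\[
C\,\log(2+d)\,\frac{\log(4/\beta)}{\delta/2}
\le\frac{8C\log(2/\beta)\log d}{\delta}\le d.
\]
Therefore $\rho_d(\beta)\ge1/(2+\delta)\ge\frac12-\delta$.
\end{proof}

\begin{remark}
The gain over (\ref{eq:old}) is an unbounded factor as $\beta\to0$, but our
constants are large. We make no claim to improve the numerical thresholds of
\cite{KDXH} at small degrees such as $3$ or $6$. Our weights are also far from a
small perturbation of a $0$--$1$ matrix.
\end{remark}

\section{Noisy Case, Robust Recovery}

Now let $\y=\A\x+\vv$, where $\x\ge0$ need not be sparse and $\vv$ is arbitrary.
We decode by the linear program
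\begin{equation}\label{eq:decoder}
\hat\x\in\operatorname*{argmin}_{\z\ge0}\|\A\z-\y\|_1.
\end{equation}
Write $\x_{[k]}$ for the vector that keeps $k$ largest entries of $\x$ and is
zero elsewhere. When $k$ is proportional to $n$, the spread of the weights and
the amplification of noise both stay bounded as $n$ grows.

\begin{thm}\label{thm:robust}
Fix $0<\delta\le1$ and $0<\alpha<1/(2+\delta)$. There is a constant
$K=K(\alpha,\delta)$ such that the following holds for all large $n$, with
$k=\lfloor\alpha n\rfloor$. Some non-negative matrix $\A$ with $n$ columns has
at most $(2+\delta)k$ rows, unit column sums, nonzero entries at least $1/K$,
and column degree $O(\delta^{-1}\log(2/\delta)\log(1/\alpha))$, and satisfies
\begin{equation}\label{eq:robust}
\|\w\|_1\le K\|\A\w\|_1
\quad\text{whenever $\w$ has at most $k$ negative entries.}
\end{equation}
For every $\x\ge0$ and every $\vv$, each solution of (\ref{eq:decoder}) then
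obeys
\[
\|\hat\x-\x\|_1\le2K\|\vv\|_1+(K+1)\|\x-\x_{[k]}\|_1.
\]
\end{thm}

\begin{proof}
See Appendix~\ref{app:robust}.
\end{proof}

\begin{remark}
The usual volume argument shows that $K$ must grow with $n/k$. There are at
least $(n/(4k))^{k/2}$ subsets of $[n]$ of size $k$ whose pairwise intersections
have size less than $k/2$ \cite[Lemma 10.12]{FR}. By (\ref{eq:robust}), the
images of their indicator vectors are $(k/K)$-separated in the $\ell_1$ ball of
radius $k$. Hence $(n/(4k))^{k/2}\le(1+2K)^m$, and for $m\le3k$ we get
$1+2K\ge(n/(4k))^{1/6}$. The constant produced by our proof is much larger than
this.
\end{remark}

\section{Conclusion}

Sparse matrices can recover all non-negative $k$-sparse vectors from
$(2+\delta)k$ measurements, and for fixed $\delta$ they can do so with the least
possible order of column degree. The construction asks for expansion only of
rooted sets in a forest of intervals, and uses the weights to make these the
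only sets that matter. Three questions remain open. One is whether the factor
$\log(2+1/\delta)$ in (\ref{eq:main}) can be removed. Another is whether $K$ can
be made polynomial in $n/k$. The last is to find explicit matrices with these
parameters, since ours are obtained by the probabilistic method.

\appendix
\numberwithin{equation}{section}

\section{Proof of Lemma \ref{lem:offsets}}\label{app:offsets}

We use the Lov\'asz local lemma \cite[Lemma 5.1.1]{AS} in the following form.
Suppose that each event $X$ of a finite family is mutually independent of all
the other events outside a set $\mathcal N(X)$. If there are numbers
$z_X\in[0,1)$ with $\mathbb P(X)\le z_X\prod_{Y\in\mathcal N(X)}(1-z_Y)$ for all
$X$, then with positive probability none of the events occurs.

Choose the offsets independently and uniformly. A \emph{link} is a path
$u\sim i\sim u'$ with $u\ne u'$, regarded as an edge between $u$ and $u'$. A
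\emph{configuration of size $s$} is a set of $2s$ links, through distinct rows,
that forms a connected multigraph on exactly $s\ge2$ nodes. It is \emph{bad} if
some integer function $f$ on its nodes makes each of the $2s$ differences
\[
(f(u)+c_{ui})-(f(u')+c_{u'i})
\]
lie in $\{-1,0,1\}$.

If the conclusion of the lemma fails for $U$ and $f$, choose one offending link
through each offending row. This gives a loopless multigraph on $U$ with more
than $2|U|$ edges. Some component has $s\ge2$ nodes and more than $2s$ edges. A
spanning tree of that component, with $s+1$ further edges, is a bad
configuration. It is therefore enough to avoid all bad configurations.

Fix a configuration of size $s$, orient its links, and fix one of the $9^s$
possible lists of differences. The offsets on a spanning tree then determine $f$
up to an additive constant. Each of the other $s+1$ links must have a prescribed
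value of $c_{ui}-c_{u'i}$. This has probability at most $1/Q$, independently for
these links, since their rows are distinct. So the configuration is bad with
probability at most $(9/Q)^s$.

Put $\Delta=(tD)^4$. A configuration of size $s$ that contains a given node is
determined by a closed walk from that node which traverses each link twice. The
walk has $4s$ steps, with at most $tD$ choices at each. There are thus at most
$\Delta^s$ such configurations.

Give each configuration of size $s$ the number $z=(4\Delta)^{-s}$. Over all
configurations containing a given node, these numbers sum to at most
$\sum_{s\ge2}4^{-s}<\frac12$, so the product of the factors $1-z$ is at least
$\frac12$. Whether a configuration is bad depends only on the offsets at its own
nodes. We may therefore take $\mathcal N(X)$ to consist of the other
configurations that share a node with $X$. For $X$ of size $s$,
\[
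z_X\prod_{Y\in\mathcal N(X)}(1-z_Y)\ge(8\Delta)^{-s}=(9/Q)^s,
\]
and the local lemma applies. \qed

\section{Proof of Theorem \ref{thm:exist}}\label{app:exist}

Start with $m_1=\nu q$ rows, which is an integer in both cases. Each node draws
$t$ rows independently and uniformly, and is joined to those it draws. In both
cases
\begin{equation}\label{eq:both}
\ell\ge1,\qquad t\ge14\ell,\qquad\nu\ge20B\ell.
\end{equation}

\emph{Counting rooted sets.} Let $T$ be rooted, with $|T|=a$ and $1\le a\le q$.
Place the roots in a queue. Remove the nodes one at a time, record whether each
belongs to $T$, and if it does, append its children. The record determines $T$,
has length at most $q+Ba$, and contains exactly $a$ positive answers. The number
of rooted sets of size $a$ is therefore at most
\begin{equation}\label{eq:rooted}
\binom{q+Ba}{a}\le\Big(\frac{e(1+B)q}{a}\Big)^a\le\Big(\frac{5Bq}a\Big)^a.
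\end{equation}

\emph{Condition (F1).} Put $r=7\ell a$. By (\ref{eq:both}), we have
$ta-r\ge r\ge7a$ and $er/m_1\le a/(Bq)\le\frac12$. A fixed set of $a$ nodes has
at most $r$ neighbors with probability at most
\[
\binom{m_1}{r}\Big(\frac r{m_1}\Big)^{ta}
\le e^r\Big(\frac r{m_1}\Big)^{ta-r}
\le\Big(\frac{er}{m_1}\Big)^{ta-r}
\le\Big(\frac a{Bq}\Big)^{7a}.
\]
By (\ref{eq:rooted}), condition (F1) fails with probability at most
$\sum_{a\ge1}(5/64)^a<0.1$.

\emph{Condition (F2) in case (a).} Here $|T^*|\le|T^+|\le3q$, so it suffices to
have $|\Gamma(T)|\ge2k+15q=m_1-q$. There are at most $10^q$ rooted sets of size
$q$. The probability that one of them avoids some set of $q$ rows is at most
\[
10^q\binom{\nu q}{q}\Big(1-\frac1\nu\Big)^{tq}
\le\big(10e\nu\,e^{-t/\nu}\big)^q\le(e/10)^q<0.3.
\]

\emph{Condition (F2) in case (b).} Fix a rooted $T$ of size $q$. The nodes of
$T^+$ make at most $28Bq$ draws. Reveal these in order, beginning with the draws
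of $T$, and let $Z$ count those that repeat an earlier row. Then
$|\Gamma(T)|\ge14q-Z$. Each node of $T^*\setminus T$ makes a repeated draw, so
$|T^*|\le q+Z$. If $Z\le q$, it follows that
\[
|\Gamma(T)|\ge13q\ge2k+5|T^*|.
\]
Given the earlier draws, each draw is a repeat with probability at most
$28B/\nu$. Hence (F2) fails with probability at most
\[
(5B)^q\binom{28Bq}{q}\Big(\frac{28B}\nu\Big)^q
\le\Big(\frac{3920\,eB^3}{\nu}\Big)^q<0.4.
\]
In both cases, some outcome satisfies (F1) and (F2).

\emph{Bounding the row degrees.} We split heavy rows, as in \cite{GLR}. There
are at most $2qB^h$ nodes, and hence at most $Dq$ edges. Replace each row of
degree $s>D$ by $\lceil s/D\rceil$ rows of degree at most $D$, dividing its
edges among them. This adds at most $q$ rows and leaves the node degrees
unchanged. It cannot decrease $|\Gamma(T)|$. It cannot enlarge $T^*$ either,
since two nodes with a common neighbor after the splitting had one before. So
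(F1) and (F2) still hold. \qed

\section{Proof of Robustness}\label{app:robust}

We first make Theorem~\ref{thm:recover} quantitative.

\begin{lem}\label{lem:quant}
Let $\A_0$ be the matrix (\ref{eq:matrix}) of a $k$-forest expander, and let
$\w$ have at most $k$ negative entries. Suppose that at least $a$ leaves contain
an entry of $\w$ of magnitude at least $\tau>0$, where $1\le a\le q$. Then
\[
\|\A_0\w\|_1\ge\frac{a\tau}2\,\lambda^{-ML\lceil\log_2(q/a)\rceil}.
\]
\end{lem}

\begin{proof}
Put $\theta_r=(\log_\lambda\tau)/M-rL$, so that $|T_{\theta_0}|\ge a$. Let
$r\ge0$ be the first index for which $|T_{\theta_r}|\ge q$ or
$|T_{\theta_{r+1}}|\le2|T_{\theta_r}|$. The sizes at least double before this
index, so $r\le\lceil\log_2(q/a)\rceil$. It suffices to find $a$ rows in which
$\A_0\w$ has magnitude at least $\frac12\lambda^{M\theta_r}$.

If $|T_{\theta_r}|\ge q$, let $T$ consist of $q$ nodes of highest level. Its
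lowest level is at least $\theta_r$, and Lemma~\ref{lem:count} with (F2) gives
at least $q\ge a$ such rows. Otherwise take $T=T_{\theta_r}$. Then
Lemma~\ref{lem:count} with (F1) gives at least
$7\ell|T|-3\ell|T_{\theta_{r+1}}|\ge\ell|T|\ge a$ such rows.
\end{proof}

The lemma is weak when $\w$ is concentrated on very few coordinates. We handle
those vectors by appending a small lossless expander, using two published facts.
First, for $1\le s\le n/2$ there is a bipartite graph with $n$ left vertices,
regular left degree $d_0=O(\log(en/s))$ and $O(s\log(en/s))$ right vertices, in
which each left set $S$ with $|S|\le s$ has at least $\frac34d_0|S|$ neighbors
\cite[Chapter 13]{FR}. Second, the adjacency matrix $\E$ of such a graph
satisfies $\|\E\z\|_1\ge\frac12d_0\|\z\|_1$ for all $s$-sparse $\z$
\cite{BGIKS}.

\begin{proof}[Proof of Theorem \ref{thm:robust}]
In this proof, \emph{bounded} means bounded in terms of $\alpha$ and $\delta$
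for all large $n$. Apply Theorem~\ref{thm:exist}(a) with
$q=\lfloor\delta k/34\rfloor$ and $h=\lceil\log_2(40n/k)\rceil$. Let $\A_0$
consist of the first $n$ columns of the resulting matrix (\ref{eq:matrix}). It
has at most $(2+\delta/2)k$ rows, and its degree is as required, by the
calculation in Case 1 of Theorem~\ref{thm:main}. The parameters $t$, $\ell$, $h$
and $D$ are bounded. Hence so are $\lambda^{ML}$ and the entries of $\A_0$.

Take $\E$ as above with $s=\lfloor c(\alpha\delta)^2n\rfloor$, where $c>0$ is a
small absolute constant. Since $s\log(en/s)=O(\sqrt{sn})$, we can choose $c$ so
that $s\le q$ and $\E$ has at most $\delta k/2$ rows. Its degree
$d_0=O(\log(1/(\alpha\delta)))$ is within the stated bound.

Let $\w$ have at most $k$ negative entries. Let $S$ index $s$ entries of largest
magnitude, and let $\tau$ be the smallest of these magnitudes. Then
$\|\w_{S^c}\|_1\le n\tau$, and
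\[
\tfrac12d_0\|\w_S\|_1\le\|\E\w_S\|_1\le\|\E\w\|_1+d_0\|\w_{S^c}\|_1.
\]
It follows that
\begin{equation}\label{eq:head}
\|\w\|_1\le2\|\E\w\|_1+3n\tau.
\end{equation}
If $\tau>0$, pad $\w$ with zeros to length $N$ and apply Lemma~\ref{lem:quant}
with $a=\lceil s/\ell\rceil\le q$. Both $n/a$ and $q/a$ are bounded, so $n\tau$
is at most a bounded multiple of $\|\A_0\w\|_1$. This is trivially true when
$\tau=0$.

By (\ref{eq:head}), the matrix formed by stacking $\A_0$ and $\E$ satisfies
(\ref{eq:robust}) with a bounded constant. Its entries are non-negative
integers, and its column sums are bounded and at least $1$. Dividing each column
by its sum gives the required matrix $\A$, for a suitable $K(\alpha,\delta)$.

The error bound now follows as in \cite{ZJ}. The vector $\hat\x-\x_{[k]}$ has at
most $k$ negative entries, and $\|\A\hat\x-\y\|_1\le\|\vv\|_1$ because $\x$ is
feasible in (\ref{eq:decoder}). Since the columns of $\A$ have unit $\ell_1$
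norm,
\[
\|\hat\x-\x_{[k]}\|_1\le K\|\A(\hat\x-\x_{[k]})\|_1
\le K\big(2\|\vv\|_1+\|\x-\x_{[k]}\|_1\big).
\]
The triangle inequality completes the proof.
\end{proof}

\end{document}
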